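\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cass--Friz theorem]{A Short Proof of the
Cass--Friz Theorem on Densities for Rough Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cass and Friz proved that the solution of $dY=V(Y)\,dX$, driven by a
non-degenerate Gaussian rough path, has a density at positive times if the
vector fields satisfy H\"{o}rmander's condition. We give a short proof, in
which the Lie brackets come from the fact that the derivative of a function
vanishes almost everywhere on its zero set. No Doob--Meyer type
decomposition, small time expansion or support theorem is used. The 0-1 law,
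the scaling condition and the independence of the components of $X$ disappear
from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Malliavin's approach to H\"{o}rmander's theorem turns the existence of a
density into a question of rank: the derivative of the solution with respect
to the noise should be onto, almost surely. For Brownian noise this is
classically deduced from Blumenthal's 0-1 law and the uniqueness of the
semimartingale decomposition, see \cite[Sec.\ 2.3]{Nu}. The latter tool is lost
when one passes to
\begin{equation}
dY=\sum_{i=1}^{d}V_{i}(Y)\,dX^{i},\qquad Y_{0}=y_{0}\in \mathbb{R}^{e},
\label{RDE}
\end{equation}
where $X$ is a general Gaussian process and the equation is a rough
differential equation (RDE) in the sense of Lyons \cite{L}. Baudoin and Hairer
\cite{BH} treated fractional Brownian motion with Hurst parameter $H>1/2$, and
Cass, Friz and Victoir \cite{CFV} treated general Gaussian signals in the
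elliptic case. Cass and Friz \cite{CF} then obtained a density under
H\"{o}rmander's condition,
\begin{equation*}
(\mathrm{H}):\quad V_{1},\dots ,V_{d}\text{ and their iterated Lie brackets,
evaluated at }y_{0},\text{ span }\mathbb{R}^{e}.
\end{equation*}
We prove their theorem in the following form.

\begin{theorem}
\label{Main}Let $(X_{t}:t\in [0,T])$ be a continuous, centered Gaussian process
in $\mathbb{R}^{d}$, started at zero, which satisfies Conditions \ref{Lift}
(rough path lift) and \ref{NonDeg} (non-degeneracy) of section
\ref{Conditions}. Let $V_{1},\dots ,V_{d}$ be smooth vector fields on
$\mathbb{R}^{e}$, bounded together with their derivatives, for which
$(\mathrm{H})$ holds. Then, for every $t\in (0,T]$, the law of the solution
$Y_{t}$ of (\ref{RDE}) is absolutely continuous with respect to Lebesgue
measure.
\end{theorem}

Both conditions are taken from \cite{CF}; Remark \ref{Reading} explains how the
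second must be read. Three further assumptions are made there which we do not
need: independence of the components of $X$, a 0-1 law at time $0+$, and a
support condition on the rescaled iterated integrals of $X$ near time $0$.

\begin{example}
Brownian motion, fractional Brownian motion with $H>1/4$, the
Ornstein--Uhlenbeck process and the Brownian bridge pinned at a time later than
$T$ are the examples of \cite{CF}. Theorem \ref{Main} applies to all of them.
\end{example}

\begin{example}
\label{Analytic}Let $X_{t}=\sum_{n\geq 1}\gamma _{n}t^{n}/n!$ with independent
standard Gaussian vectors $\gamma _{n}$ in $\mathbb{R}^{d}$. The sample paths
are analytic, so the 0-1 law fails and (\ref{RDE}) is an ordinary differential
equation. Theorem \ref{Main} still applies.
\end{example}

The proof in \cite{CF} combines Taylor expansions for RDEs, the support
condition, and a reformulation of (H) in terms of free nilpotent groups. Hairer
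and Pillai \cite{HP} and Cass, Hairer, Litterer and Tindel \cite{CHLT} use a
pathwise Norris lemma, and obtain smooth densities under quantitative
hypotheses. The simplest argument known to us is that of Friz and Shekhar
\cite{FS}, see also \cite[Ch.\ 11]{FH}. It keeps the 0-1 law and replaces the
support condition by \textit{true roughness} of $X$. This property is checked
by a law of the iterated logarithm and yields a Doob--Meyer theorem for rough
integrals. (It also permits a drift in (\ref{RDE}), which is not part of the
theorem considered here.)

All these proofs extract the brackets from the oscillations of the noise in
time. We keep the time fixed and perturb the noise instead. Let $\xi $ solve an
RDE along vector fields $A_{i}$ and let $f$ be a smooth function. Almost surely
on the event $\{f(\xi _{t})=0\}$, the Cameron--Martin derivatives of
$f(\xi _{t})$ vanish. By non-degeneracy, so does the kernel which represents
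them, and the value of this kernel at time $t$ is $(A_{i}f)(\xi _{t})$. Thus
\begin{equation*}
f(\xi _{t})=0\quad \Longrightarrow \quad (A_{i}f)(\xi _{t})=0\qquad
\text{almost surely.}
\end{equation*}
This implication can be iterated. For a suitable $\xi $, and with $f$ a
determinant, it produces all the brackets.

The individual ingredients are old. Lemma \ref{Slice} is the slicing argument
behind the Bouleau--Hirsch criterion \cite{BoHi} and the stratification method
\cite{DLS}; in dimension one it contains the local property of the Malliavin
derivative \cite[Sec.\ 1.3]{Nu}. We include its proof, so that no Malliavin
calculus need be quoted. The matrix $M_{t}$ of section \ref{Proof} is the
reduced covariance matrix of the Brownian theory, and the RDE is enlarged by its
inverse Jacobian as in \cite{CF}. First order brackets are expressed through
Malliavin derivatives at the terminal time by Bally and Caramellino \cite{BC}.
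Our induction is also akin to the orbit arguments of control theory, which
Gassiat and Suciu \cite[Sec.\ 5]{GS} use to find non-singular controls for RDEs.
What we have not found in the literature is the use of the local property in
place of the Doob--Meyer decomposition.

\section{Preliminaries on RDEs}

Fix $1\leq q\leq p$ with $1/p+1/q>1$, and write $C^{p\text{-var}}$ for the
continuous paths of finite $p$-variation. For $g\in C^{p\text{-var}}$, the Young
integral $\int g\,dh$ is a continuous linear function of
$h\in C^{q\text{-var}}$. A geometric $p$-rough path $\mathbf{x}$ over
$\mathbb{R}^{d}$ can be translated by any $h\in C^{q\text{-var}}$, and the
translations satisfy $T_{h}T_{h'}=T_{h+h'}$. For a function $F$ of the rough
path we put
\begin{equation*}
D_{h}F(\mathbf{x})=\frac{d}{d\varepsilon }\Big|_{\varepsilon =0}
F(T_{\varepsilon h}\mathbf{x}).
\end{equation*}
Given $h_{1},\dots ,h_{k}$ and $a\in \mathbb{R}^{k}$, we abbreviate
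$a\cdot h=\sum_{j}a_{j}h_{j}$.

Let $A_{0},\dots ,A_{d}$ be smooth vector fields on $\mathbb{R}^{n}$, fix
$\xi _{0}\in \mathbb{R}^{n}$, and consider
\begin{equation}
d\xi =A_{0}(\xi )\,dt+\sum_{i=1}^{d}A_{i}(\xi )\,d\mathbf{x}^{i}.  \label{Gen}
\end{equation}
As usual, time is adjoined to $\mathbf{x}$ as an extra component; it is not
affected by the translations. We call (\ref{Gen}) \textit{non-explosive} if the
solution $\xi =\xi (\mathbf{x})$ exists on $[0,T]$ for every $\mathbf{x}$. The
Jacobian of the flow from time $s$ to time $t$, taken at $\xi _{s}$, is denoted
by $\Phi _{t\leftarrow s}$. It is invertible, with
$\Phi _{t\leftarrow s}=\Phi _{t\leftarrow 0}\Phi _{s\leftarrow 0}^{-1}$. We need
only the standard variation of constants formula.

\begin{proposition}
\label{Duhamel}Let (\ref{Gen}) be non-explosive and let $t\in [0,T]$. For every
$\mathbf{x}$ and all $h_{1},\dots ,h_{k}\in C^{q\text{-var}}$, the map
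$a\mapsto \xi _{t}(T_{a\cdot h}\mathbf{x})$ is $C^{1}$ on $\mathbb{R}^{k}$. The
paths $s\mapsto \Phi _{t\leftarrow s}A_{i}(\xi _{s})$ belong to
$C^{p\text{-var}}$, and
\begin{equation*}
D_{h}\xi _{t}=\sum_{i=1}^{d}\int_{0}^{t}\Phi _{t\leftarrow s}A_{i}(\xi _{s})\,
dh_{s}^{i}\qquad \text{for }h\in C^{q\text{-var}}.
\end{equation*}
\end{proposition}

For vector fields which are bounded with all their derivatives, see
\cite[Ch.\ 11 and Sec.\ 20.1]{FV}. In general, cut off the vector fields outside
an open ball containing the path $\xi (\mathbf{x})$. By continuity of the
solution map, this does not change $\xi (T_{a\cdot h}\mathbf{x})$ for small $a$.

For equation (\ref{RDE}) the Jacobian is written $J_{t\leftarrow s}$. Its
inverse $L_{t}=J_{t\leftarrow 0}^{-1}$ exists on all of $[0,T]$ and solves,
jointly with $Y$,
\begin{equation}
dL=-\sum_{i=1}^{d}L\,DV_{i}(Y)\,d\mathbf{x}^{i},\qquad L_{0}=I.  \label{Inverse}
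\end{equation}

\section{Conditions on the Driving Process\label{Conditions}}

We realize $X$ as the coordinate process on path space. Let $\mathcal{H}$ be
its Cameron--Martin space and fix an orthonormal basis $(u_{n})$ of
$\mathcal{H}$.

\begin{condition}
\label{Lift}The process $X$ lifts to a geometric $p$-rough path $\mathbf{X}$,
and $\mathcal{H}$ embeds continuously in $C^{q\text{-var}}$ for some $q$ with
$1/p+1/q>1$.\footnote{One may take $q\leq p$. For $h\in \mathcal{H}$, both $X$
and, by the Cameron--Martin theorem, $X+h$ have finite $p$-variation almost
surely. Hence $\mathcal{H}\subset C^{p\text{-var}}$, continuously by the closed
graph theorem, and $q$ can be replaced by $\min (p,q)$.}
\end{condition}

As in \cite[Sec.\ 3]{CF}, a lift is understood to respect translations: for each
$h\in \mathcal{H}$ we have $\mathbf{X}(\omega +h)=T_{h}\mathbf{X}(\omega )$
almost surely. The natural Gaussian lifts have this property
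\cite[Ch.\ 15]{FV}. The Cameron--Martin theorem then gives, for
$h\in \mathcal{H}$ and any measurable set $E$ of rough paths,
\begin{equation}
\mathbb{P}(T_{h}\mathbf{X}\in E)=0\quad \Longrightarrow \quad
\mathbb{P}(\mathbf{X}\in E)=0.  \label{QI}
\end{equation}

\begin{condition}
\label{NonDeg}For every $t\in (0,T]$ and every
$g\in C^{p\text{-var}}([0,t],\mathbb{R}^{d})$,
\begin{equation*}
\sum_{i=1}^{d}\int_{0}^{t}g_{i}\,dh^{i}=0\ \text{ for all }h\in \mathcal{H}
\quad \Longrightarrow \quad g\equiv 0\text{ on }[0,t].
\end{equation*}
\end{condition}

The integral is continuous in $h\in \mathcal{H}$, so it is enough to test with
the $u_{n}$. Condition \ref{NonDeg} holds if $\mathcal{H}$ contains all smooth
paths which vanish near $0$, as it does in the examples of \cite{CF}. In Example
\ref{Analytic} one has $p=q=1$, and $\mathcal{H}$ contains the polynomial paths
started at zero, so the condition follows from the Weierstrass theorem.

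\begin{remark}
\label{Reading}In \cite[Sec.\ 4]{CF} non-degeneracy is first written for smooth
$g$ and $t=T$ only. Lemma 1\,(i),(v) of that section identifies this with
Condition \ref{NonDeg}, and it is Condition \ref{NonDeg} that Step 1 of the
proof there uses. The identification fails in general, and with the first
wording alone the theorem would be false. Indeed, take $d=e=1$, $V_{1}=1$ and
\begin{equation*}
X_{t}=B_{t}-\min (2t/T,1)\,B_{T/2},
\end{equation*}
with $B$ a Brownian motion. Then $\mathcal{H}$ consists of the Brownian
Cameron--Martin paths which vanish at $T/2$. A continuous $g$ that annihilates
$\mathcal{H}$ on $[0,T]$ is constant on $[0,T/2]$ and zero on $[T/2,T]$, hence
zero. The other assumptions of \cite{CF} hold as well: on $[0,T/4]$ the law of
$X$ is equivalent to Wiener measure, and $\sqrt{n}X_{1/n}$ is asymptotically
standard normal. Yet $Y_{T/2}=y_{0}$. We therefore take non-degeneracy in the
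form in which \cite{CF} uses it.
\end{remark}

\section{Zero Sets of RDE Solutions}

Conditions \ref{Lift} and \ref{NonDeg} are in force from now on. The following
lemma is used twice, with $k=1$ to produce the brackets and with $k=e$ to produce
the density.

\begin{lemma}
\label{Slice}Let $h_{1},\dots ,h_{k}\in \mathcal{H}$. Let $F$ be a measurable
$\mathbb{R}^{k}$-valued function of the rough path, such that
$a\mapsto F(T_{a\cdot h}\mathbf{x})$ is $C^{1}$ on $\mathbb{R}^{k}$ for every
$\mathbf{x}$. Then, for every Borel set $N\subset \mathbb{R}^{k}$ of Lebesgue
measure zero,
\begin{equation*}
\mathbb{P}\big(F(\mathbf{X})\in N,\ \det (D_{h_{1}}F,\dots ,D_{h_{k}}F)
(\mathbf{X})\neq 0\big)=0.
\end{equation*}
\end{lemma}

\begin{proof}
Write the event as $\{\mathbf{X}\in E\}$. Fix $\mathbf{x}$ and set
$\varphi (a)=F(T_{a\cdot h}\mathbf{x})$. Since
$\partial _{j}\varphi (a)=D_{h_{j}}F(T_{a\cdot h}\mathbf{x})$,
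\begin{equation*}
\{a:T_{a\cdot h}\mathbf{x}\in E\}=\{a:\varphi (a)\in N,\ \det D\varphi (a)\neq
0\}.
\end{equation*}
This set is Lebesgue null, because $\{\det D\varphi \neq 0\}$ is a countable
union of open sets on each of which $\varphi $ is a $C^{1}$ diffeomorphism. By
Fubini's theorem, $\mathbb{P}(T_{a\cdot h}\mathbf{X}\in E)=0$ for almost every
$a$. Choose one such $a$ and apply (\ref{QI}).
\end{proof}

We regard vector fields as differential operators, so that $A_{i}f=Df\,A_{i}$.

\begin{proposition}
\label{Key}Let (\ref{Gen}) be non-explosive and let $\xi =\xi (\mathbf{X})$. Fix
$t\in (0,T]$ and a smooth function $f:\mathbb{R}^{n}\rightarrow \mathbb{R}$.
Then, almost surely,
\begin{equation*}
f(\xi _{t})=0\quad \Longrightarrow \quad (A_{i}f)(\xi _{t})=0\ \text{ for }
i=1,\dots ,d.
\end{equation*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Slice} with $k=1$, $F=f(\xi _{t})$ and $N=\{0\}$ to each basis
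vector of $\mathcal{H}$. By Proposition \ref{Duhamel}, almost surely on
$\{f(\xi _{t})=0\}$ we have, for all $j$,
\begin{equation*}
0=D_{u_{j}}F=\sum_{i=1}^{d}\int_{0}^{t}g_{i}\,du_{j}^{i},\qquad \text{where }
g_{i}(s)=Df(\xi _{t})\,\Phi _{t\leftarrow s}A_{i}(\xi _{s}).
\end{equation*}
Condition \ref{NonDeg} gives $g\equiv 0$ on $[0,t]$, and
$g_{i}(t)=(A_{i}f)(\xi _{t})$.
\end{proof}

\section{Proof of Main Result\label{Proof}}

\begin{proof}[Proof of Theorem \ref{Main}]
For $t\in (0,T]$ define
\begin{align*}
K_{t}& =\mathrm{span}\{L_{s}V_{i}(Y_{s}):0\leq s\leq t,\ 1\leq i\leq d\}, \\
M_{t}& =\sum_{i=1}^{d}\int_{0}^{t}L_{s}V_{i}(Y_{s})\big(L_{s}V_{i}(Y_{s})
\big)^{\top }ds.
\end{align*}
The integrands are continuous, so $z^{\top }M_{t}z=0$ if and only if
$z\perp K_{t}$. As $M_{t}$ is symmetric and non-negative, its columns span
$K_{t}$.

By (\ref{Inverse}), the triple $\xi =(Y,L,M)$ solves a non-explosive equation of
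the form (\ref{Gen}) on
$\mathbb{R}^{e}\times \mathbb{R}^{e\times e}\times \mathbb{R}^{e\times e}$, with
\begin{align*}
A_{0}(y,L,M)& =\Big(0,\ 0,\ \sum\nolimits_{i}LV_{i}(y)(LV_{i}(y))^{\top }\Big),
\\
A_{i}(y,L,M)& =\big(V_{i}(y),\ -L\,DV_{i}(y),\ 0\big),\qquad i=1,\dots ,d.
\end{align*}
For $i\geq 1$, the operator $A_{i}$ kills every function of $M$. For a smooth
vector field $W$ on $\mathbb{R}^{e}$, it acts on the function $LW(y)$ by
\begin{equation}
A_{i}\big(LW(y)\big)=L\big(DW\,V_{i}-DV_{i}\,W\big)(y)=L[V_{i},W](y).
\label{Bracket}
\end{equation}

\medskip \noindent \underline{Step 1:} We show that for every $t\in (0,T]$ and
every bracket $W=[V_{i_{1}},[\dots ,[V_{i_{r-1}},V_{i_{r}}]\dots ]]$,
\begin{equation}
L_{t}W(Y_{t})\in K_{t}\qquad \text{almost surely.}  \label{Claim}
\end{equation}
For $r=1$ this holds by the definition of $K_{t}$. Suppose that it holds for
$W$. For $S\subset \{1,\dots ,e\}$, let $M^{S}$ be the exterior product of the
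columns of $M$ with indices in $S$, with $M^{\emptyset }=1$, and put
\begin{equation*}
f_{S,W}(y,L,M)=M^{S}\wedge LW(y).
\end{equation*}
By (\ref{Bracket}), $A_{i}f_{S,W}=f_{S,[V_{i},W]}$. We apply Proposition
\ref{Key} to each coordinate of each of the finitely many functions $f_{S,W}$.
Outside a single null set we obtain, for all $S$ and $i$,
\begin{equation*}
M_{t}^{S}\wedge L_{t}W(Y_{t})=0\quad \Longrightarrow \quad
M_{t}^{S}\wedge L_{t}[V_{i},W](Y_{t})=0.
\end{equation*}
Now choose $S$, depending on $\omega $, so that the corresponding columns of
$M_{t}$ form a basis of $K_{t}$. Then $M_{t}^{S}\wedge v=0$ if and only if
$v\in K_{t}$. Hence (\ref{Claim}) holds for $[V_{i},W]$, which completes the
induction.

\medskip \noindent \underline{Step 2:} Fix $t\in (0,T]$. We show that
$K_{t}=\mathbb{R}^{e}$ almost surely. By (H) and the Jacobi identity, there are
brackets $W_{1},\dots ,W_{e}$ as in Step 1 which are linearly independent at
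$y_{0}$, and therefore on a neighbourhood $U$ of $y_{0}$. Almost surely,
(\ref{Claim}) holds for all of them at all rational times in $(0,t]$. Since $Y$
is continuous, one of these times $s$ has $Y_{s}\in U$. As $L_{s}$ is
invertible, the vectors $L_{s}W_{j}(Y_{s})$ form a basis of $\mathbb{R}^{e}$,
and they lie in $K_{s}\subset K_{t}$.

\medskip \noindent \underline{Step 3:} Suppose that $K_{t}=\mathbb{R}^{e}$, and
let $z$ be orthogonal to $D_{u_{n}}Y_{t}$ for all $n$. Proposition
\ref{Duhamel} and Condition \ref{NonDeg} give
\begin{equation*}
z^{\top }J_{t\leftarrow 0}\,L_{s}V_{i}(Y_{s})=0\qquad \text{for all }s\leq t
\text{ and all }i.
\end{equation*}
Thus $J_{t\leftarrow 0}^{\top }z\perp K_{t}$, and so $z=0$. By Step 2, the
vectors $D_{u_{n}}Y_{t}$ therefore span $\mathbb{R}^{e}$ almost surely. For any
Borel set $N\subset \mathbb{R}^{e}$ of Lebesgue measure zero, it follows that
\begin{equation*}
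\mathbb{P}(Y_{t}\in N)\leq \sum_{n_{1}<\dots <n_{e}}\mathbb{P}\big(Y_{t}\in N,\
\det (D_{u_{n_{1}}}Y_{t},\dots ,D_{u_{n_{e}}}Y_{t})\neq 0\big).
\end{equation*}
Every term on the right is zero by Lemma \ref{Slice}.
\end{proof}

\end{document}
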